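# A short proof of the Ohno–Nakagawa reflection theorem over number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Dorney extended the Ohno–Nakagawa identity for class numbers of binary cubic forms to every number field and every trace ideal. We give a short proof of his theorem in full generality. It uses classical class field theory and one elementary local computation, valid at all primes, including those above 2 and 3. The same method proves his reflection theorem for quadratic forms.

## 1. Introduction

Write $(a,b,c,d)$ for the form $ax^3+bx^2y+cxy^2+dy^3$. Its discriminant is
$$b^2c^2-4ac^3-4b^3d-27a^2d^2+18abcd .$$
Let $K$ be a number field, $\mathfrak a$ a fractional ideal, $\mathfrak t$ an ideal dividing $3$, and $D\in K^\times$. Let $h_{\mathfrak a,\mathfrak t}(D)$ be the number of $\mathrm{SL}(O_K\oplus\mathfrak a)$-orbits of forms of discriminant $D$ in
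$$V_{\mathfrak a,\mathfrak t}=\mathfrak a\times\mathfrak t\times\mathfrak t\mathfrak a^{-1}\times\mathfrak a^{-2}.$$
Here and below, orbits are counted with weight $1/|\mathrm{Stab}|$.

**Theorem A** (O'Dorney [O2, Theorem 1.3]). *Let $\rho$ be the number of infinite places of $K$ at which $D$ is a square. Then*
$$h_{\mathfrak a\mathfrak t^{-3},\,3\mathfrak t^{-1}}(-27D)=\frac{3^{\rho}}{N_{K/\mathbb Q}(\mathfrak t)}\;h_{\mathfrak a,\mathfrak t}(D).$$

### Previous proofs

For $K=\mathbb Q$ this was conjectured by Ohno [Oh] and proved by Nakagawa [N]. Streamlined proofs over $\mathbb Q$ were given by O'Dorney [O1] and Gao [G]. These three proofs use the Datskovsky–Wright count of subrings by splitting type [DW], or a recursion equivalent to it.

Dioses [D] conjectured an extension to number fields. Theorem A implies his conjecture, and the only proof of it that I know is O'Dorney's. That proof has four parts:

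- Poisson summation on adelic Galois cohomology, using Poitou–Tate duality and the Greenberg–Wiles formula.
- A filtration of local cohomology, using the Shafarevich basis and the orthogonality of unit groups under the wild Hilbert symbol.
- A bijective argument at the primes not dividing 3.
- At the primes dividing 3, an enumeration of all cubic orders, sorted into families in three zones, followed by an involution on the families.

### What is new

The theorem is O'Dorney's; the contribution here is a shorter and more elementary proof. It needs no cohomological duality, Hilbert symbols, structure theory of local units modulo cubes, or previously known subring count. It rests on the observation that, in suitable coordinates, the trace condition is *linear* on both sides.

1. Write a form of discriminant $-27D$ as a sum of two conjugate cubes. Its integrality and trace conditions say that a single element of $K_v[\sqrt D]$ lies in an explicit lattice (Lemma 2).
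2. An irreducible form over $K_v$ defines a norm. Its integrality and trace conditions hold exactly on the sublattices, of the prescribed covolume, of one fixed lattice (Lemma 6). This counts orders in unramified, tame and wild cubic fields at once.

Section 6 treats the other reflection theorem announced in the introduction of [O2] and proved there, the one for quadratic forms. The proof of Theorem A does not use that section.

Several ideas come from earlier work. Using class field theory on one side and Eisenstein's parametrization on the other is Nakagawa's strategy, and Gao compares the two sides character by character. Separating the local and global steps by Poisson summation follows [O2]. Versions of the normalization $c=0$ in Lemma 6 and of the interpretation of $P$ in §5.4 also appear in [O2].

### Results used

Besides basic algebraic number theory, we use two classical results.

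**(DF)** *The Levi–Delone–Faddeev correspondence* [GL, §2]. Over a field or principal ideal domain, isomorphism classes of cubic rings correspond to orbits of binary cubic forms under the action $f\mapsto(\det g)^{-1}f\circ g$ of $\mathrm{GL}_2$. The correspondence respects discriminants and extension of scalars, and identifies automorphism groups with stabilizers. Over a field, cubic fields correspond to irreducible forms.

**(CFT)** *Class field theory* [CF, Chapters VI–VII]. Idele class characters of finite order correspond to one-dimensional Galois characters, compatibly with field automorphisms, completions and conductors. We also use the conductor–discriminant formula [S, Chapter VI]: for a one-dimensional character $\chi$ of conductor $\mathfrak f$, the Artin conductor of $\mathrm{Ind}_E^K\chi$ is $\operatorname{disc}(E/K)\,N_{E/K}\mathfrak f$.

## 2. Lattices

### Localizing the class number

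Fix a finite place $v$ of $K$. Write $F=K_v$, with valuation $v$, integers $O$, uniformizer $\pi$ and residue field of order $q$. Let $\alpha$ and $\tau$ generate $\mathfrak aO$ and $\mathfrak tO$, and put $t=v(\tau)$.

We regard cubic forms as functions on a plane with a nonzero alternating form $\wedge$. Discriminants are computed in a basis with $e_1\wedge e_2=1$. The *area* of a lattice is the ideal generated by the values of $\wedge$ on it. For an $O$-lattice $\Lambda$ with basis $e_1,e_2$, put
$$f_\Lambda(x,y)=\frac{f(xe_1+ye_2)}{e_1\wedge e_2},\qquad\text{so that}\quad \operatorname{disc}f_\Lambda=(e_1\wedge e_2)^2\operatorname{disc}f .$$
Call $\Lambda$ *$\tau$-good* for $f$ if $f_\Lambda\in O\times\tau O\times\tau O\times O$.

This condition does not depend on the basis. Indeed, let $f=(a,b,c,d)$ be integral and put $T(x,y)=bx-cy$. For $e_1,e_2\in O^2$, expanding gives
$$f(xe_1+ye_2)\equiv f(e_1)x^3+\det(e_1,e_2)\big(T(e_1)x^2y-T(e_2)xy^2\big)+f(e_2)y^3\pmod 3. \tag{1}$$

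Let $\ell_v(f;\alpha,\tau)$ be the number of $\tau$-good lattices of area $\alpha O$. Then
$$h_{\mathfrak a,\mathfrak t}(D)=\sum_{f}\frac1{|\mathrm{Stab}_{\mathrm{SL}_2(K)}f|}\prod_{v\nmid\infty}\ell_v(f;\alpha,\tau), \tag{2}$$
where $f$ runs over the $\mathrm{SL}_2(K)$-orbits of forms of discriminant $D$.

To see this, count the orbits of pairs $(f,\Lambda)$, where $\Lambda\subset K^2$ is an $O_K$-lattice of area $\mathfrak a$ that is good at every $v$. By Steinitz's theorem, $\mathrm{SL}_2(K)$ moves $\Lambda$ to $O_K\oplus\mathfrak a$. That lattice is everywhere good exactly when $f\in V_{\mathfrak a,\mathfrak t}$, which gives the left side. Fixing $f$ instead and choosing $\Lambda$ place by place gives the right side. Finiteness of all the counts will follow from §§4–5.

### The quadratic algebra

Let $E=K[X]/(X^2-D)=K[\sqrt D]$, with conjugation $\xi\mapsto\bar\xi$, norm $N$ and trace $\mathrm{Tr}$. Put $w=3$ if $E\cong K\times K$, and $w=1$ otherwise. Define
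$$\xi\wedge\eta=\frac{\bar\xi\eta-\xi\bar\eta}{\sqrt D},\qquad \phi(\mu)=\frac{\mu^2}{\bar\mu}=\frac{\mu^3}{N\mu}.$$
Then $\mu\xi\wedge\mu\eta=N\mu\cdot(\xi\wedge\eta)$ and $N\phi(\mu)=N\mu$. In a basis $1,\omega$, the coefficient of $\omega$ in $\xi$ is $(1\wedge\xi)/(1\wedge\omega)$.

Let $O[\theta]$ be the maximal order of $E_v=E\otimes_KF$. Put $\varepsilon=v((\theta-\bar\theta)^2)$ and $R_k=O[\pi^k\theta]$ for $k\ge0$. Let $\kappa=1,-1,0$ according as $E_v$ is split, inert or ramified. The index $u_k=[R_0^\times:R_k^\times]$ is given by
$$u_0=1,\qquad u_k=q^k(1-\kappa/q)\quad(k\ge1).$$
We use the Haar measure on $E_v^\times$ with $\operatorname{vol}R_0^\times=1$, and the product measure on the group $\mathbb I$ of finite ideles of $E$.

Every lattice $\Lambda\subset E_v$ equals $\mu R_k$ for a unique $k$ and a unique $\mu\in E_v^\times/R_k^\times$. Indeed, $\Lambda$ contains a generator $\mu$ of $\Lambda R_0$; in the split case this holds because a group is not the union of two proper subgroups. Then $O\subset\mu^{-1}\Lambda\subset R_0$, so $\mu^{-1}\Lambda$ is some $R_k$, necessarily the multiplier ring of $\Lambda$.

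Define integers $m$ and $\nu$ by
$$m=v(\alpha\tau^{-3})-v(1\wedge\theta),\qquad \nu=v(\alpha^2\tau^{-6}D)=\varepsilon+2m .$$
Thus $\mu R_k$ has area $\alpha\tau^{-3}O$ if and only if $v(N\mu)=m-k$.

Finally, let $\mathcal X$ be the group of continuous characters of $\mathbb I$ trivial on $E^\times\phi(\mathbb I)$. We will write both sides of Theorem A as sums over $\mathcal X$.

## 3. Forms of discriminant $D$

The group $\phi(\mathbb I)$ is generated by the cubes and the finite ideles of $K$. Characters of order 3 are trivial at infinite places. Hence $\mathcal X$ is the group of idele class characters of $E$ with $\chi^3=1$ and $\chi(\bar\mu)=\chi(\mu)^{-1}$.

If $E$ is a field, (CFT) shows that the nontrivial $\chi\in\mathcal X$ cut out the $S_3$-extensions of $K$ containing $E$. If $E$ is split, then $\chi=(\psi,\psi^{-1})$, and they cut out the cyclic cubic extensions of $K$. In both cases the pairs $\{\chi,\chi^{-1}\}$ with $\chi\ne1$ correspond to the isomorphism classes of cubic fields $L_\chi$ of discriminant $D$ modulo squares. The only other cubic algebra of that discriminant is $L_1=K\times E$. For each $\chi$, choose a form $f_\chi$ of discriminant $D$ with algebra $L_\chi$.

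By (DF), the forms of discriminant $D$ with algebra $L$ make up one orbit under the matrices of determinant $\pm1$. So they have the same $\ell_v$, and their total weight in (2) is $2/|\mathrm{Aut}\,L|$. This is $2/w$ for a field and $1/w$ for $L_1$. Therefore
$$h_{\mathfrak a,\mathfrak t}(D)=\frac1w\sum_{\chi\in\mathcal X}\ \prod_{v\nmid\infty}\ell_v(f_\chi;\alpha,\tau). \tag{3}$$

We need two classical local facts (compare [H]). Let $k_\chi$ be the least $k\geq 0$ with $\chi_v(R_k^\times)=1$. Then
$$L_\chi\otimes F\text{ is a field}\iff\chi_v\ne1,\qquad\qquad v(\operatorname{disc}L_\chi)=\varepsilon+2k_\chi. \tag{4}$$

Both follow because the permutation representation of $L_\chi$ is $1\oplus\mathrm{Ind}_E^K\chi$, where $\mathrm{Ind}$ means $\psi\oplus\psi^{-1}$ for split $E$. For the first, take invariants under the decomposition group. For the second, we must check that $\chi_v$ has conductor $\pi^{k_\chi}R_0$. Since $R_k^\times=O^\times(1+\pi^kR_0)$ for $k\ge1$, it suffices that the conductor be a power of $\pi R_0$. If $\kappa\neq0$, this holds because it is stable under conjugation. If $\kappa=0$, its exponent is even, because the even steps of the unit filtration of $E_v$ are represented by elements of $O^\times$.

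## 4. Forms of discriminant $-27D$

Let $E^1$ be the group of elements of norm 1. The first lemma is the rational form of Eisenstein's parametrization.

**Lemma 1.** *The forms $g_z(\xi)=1\wedge z\xi^3$ on $E$, for $z\in E^1/(E^1)^3$, represent each $\mathrm{SL}_2(K)$-orbit of discriminant $-27D$ once. Each has stabilizer $\ker(\phi|E^\times)$. Moreover, inclusion induces $E^1/(E^1)^3\cong E^\times/\phi(E^\times)$.*

*Proof.* Over $\bar K$, a form $f$ of discriminant $-27D$ is a sum of two cubes of linear forms. Up to scalars, these linear forms are the factors of its Hessian. The Hessian has discriminant $81D$, so it is equivalent to a multiple of the norm form of $E$. We may therefore identify the plane with $E$ so that $f(\xi)=1\wedge\gamma\xi^3$ and the alternating form is $\lambda\cdot\wedge$, with $\gamma\in E^\times$ and $\lambda\in K^\times$.

Computing in the coordinates $\xi,\bar\xi$ gives $\operatorname{disc}f=-27D\,(N\gamma)^2/\lambda^6$. So $N\gamma/\lambda^3=\pm1$.

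The possible changes of identification are generated by $\xi\mapsto\bar\xi$ and $\xi\mapsto\mu\xi$. They replace $(\gamma,\lambda)$ by $(-\bar\gamma,-\lambda)$ and $(\gamma\mu^3,\lambda N\mu)$ respectively. The first reverses the sign of $N\gamma/\lambda^3$, and the second preserves it. Make the sign $+1$, and then take $\mu=\lambda/\gamma$ to reach $\lambda=1$ and $\gamma\in E^1$. The only remaining freedom is $\mu\in E^1$. This gives the orbits, and shows that the stabilizer is the 3-torsion of $E^1$.

Finally, $\phi$ preserves norms and is cubing on $E^1$, and every $\beta\in E^\times$ equals $\phi(\beta)\cdot\bar\beta/\beta$. The remaining claims follow. ∎

For $k\ge0$, define a compact open subset of $E_v^\times$:
$$S_k=\big\{\beta=x+y\pi^k\theta\ :\ x\in F,\ \ y\in O,\ \ v(x)\ge-\min(t,\varepsilon+2k),\ \ v(N\beta)=m-k\big\}.$$

**Lemma 2.** *The lattice $\Lambda=\mu R_k$ has area $\alpha\tau^{-3}O$ and is $(3/\tau)$-good for $g_z$ if and only if $z\phi(\mu)\in S_k$.*

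*Proof.* Put $\omega=\pi^k\theta$, with $\omega^2=s\omega-p$, and write $\beta=z\phi(\mu)=x+y\omega$. Since $N\beta=N\mu$, the area condition is $v(N\beta)=m-k$.

In the basis $\mu,\mu\omega$ we have $(g_z)_\Lambda=(b_0,3b_1,3b_2,b_3)$, where $b_j$ is the coefficient of $\omega$ in $\beta\omega^j$. Here $b_0=y$. If $y\in O$, then
$$b_1\equiv x,\qquad b_2\equiv sx,\qquad b_3\equiv(s^2-p)x\pmod O .$$
So $\Lambda$ is good exactly when $y$, $\tau x$ and $(s^2-p)x$ lie in $O$. Since $\tau\mid3$, we may replace $s^2-p$ by $s^2-4p$, which has valuation $\varepsilon+2k$. ∎

Put $\Psi_v=\sum_ku_k\mathbf 1_{S_k}$. The sum is finite, since $S_k$ is empty for $k>m+2t$. For almost all $v$ we have $m=t=0$, and then $\Psi_v=\mathbf 1_{R_0^\times}$. Lemma 2 says that
$$\ell_v(g_z;\alpha\tau^{-3},3/\tau)=\int_{E_v^\times}\Psi_v(z\phi(\mu))\,d\mu . \tag{5}$$

To sum over $z$, we use an elementary form of Poisson summation.

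**Lemma 3.** *For every locally constant function $\Psi$ of compact support on $\mathbb I$,*
$$\sum_{z\in E^\times/\phi(E^\times)}\int_{\mathbb I}\Psi(z\phi(\mu))\,d\mu=[O_E^\times:\phi(O_E^\times)]\sum_{\chi\in\mathcal X}\int_{\mathbb I}\Psi\chi .$$

*Proof.* Let $U\subset\mathbb I$ be the group of unit ideles, and let $B\subset U$ be an open subgroup under which $\Psi$ is invariant. The group $G=E^\times\phi(\mathbb I)B$ has finite index in $\mathbb I$.

For the function $\mathbf 1_{\beta B}$, each side vanishes if $\beta\notin G$, and is independent of $\beta$ if $\beta\in G$. On the left this follows by translating $z$ and $\mu$. On the right it is orthogonality of the characters of $\mathbb I/G$. So on $B$-invariant functions each side is a constant multiple of $\int_G\Psi$, and it suffices to treat $\Psi=\mathbf 1_U$.

The map $\phi$ is injective on fractional ideals. Hence the left side is the order of the group of classes $z$ with $(z)=\phi(\mathfrak c)$ for some ideal $\mathfrak c$. The map $z\mapsto[\mathfrak c]$ sends this group onto $\ker(\phi|\mathrm{Cl}_E)$, with kernel $O_E^\times/\phi(O_E^\times)$. The sum on the right is $|\operatorname{coker}(\phi|\mathrm{Cl}_E)|$. Since $\mathrm{Cl}_E$ is finite, the two sides agree. ∎

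On $O_E^\times\otimes\mathbb Q$, the map $\phi$ acts by $1$ on the part fixed by conjugation and by $3$ on the part inverted by it. By Dirichlet's unit theorem, the latter has dimension $\rho$ if $E$ is a field and $\rho-1$ if $E$ is split. Hence
$$\frac{[O_E^\times:\phi(O_E^\times)]}{|\ker(\phi|E^\times)|}=\det(\phi\,|\,O_E^\times\otimes\mathbb Q)=\frac{3^\rho}{w}.$$
Now combine (2), Lemma 1, (5), and Lemma 3 with $\Psi=\prod_v\Psi_v$. We obtain:

**Proposition 4.**
$$h_{\mathfrak a\mathfrak t^{-3},\,3\mathfrak t^{-1}}(-27D)=\frac{3^\rho}{w}\sum_{\chi\in\mathcal X}\ \prod_{v\nmid\infty}\int_{E_v^\times}\Psi_v\chi_v .$$

Only finitely many terms are nonzero, and in each term almost all factors are 1.

## 5. The local identity

Since $\prod_vq^t=N_{K/\mathbb Q}(\mathfrak t)$, Theorem A follows from (3), Proposition 4 and the next identity.

**Proposition 5.** *For every $\chi\in\mathcal X$ and every finite place $v$,*
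$$\int_{E_v^\times}\Psi_v\chi_v=q^{-t}\,\ell_v(f_\chi;\alpha,\tau).$$

In this section we write $\Psi$, $\chi$, $\ell$ and $L$ for $\Psi_v$, $\chi_v$, $\ell_v(f_\chi;\alpha,\tau)$ and $L_\chi\otimes F$. Recall that $\chi$ is trivial on $F^\times$.

### 5.1. The integral

Put
$$J=\{i\in\mathbb Z:-t\le i\le\nu/3\},\qquad A(j)=\int_{\beta\in R_0,\ v(N\beta)=j}\chi(\beta)\,d\beta .$$
We claim that
$$\int\Psi\chi=\sum_{\substack{i\in J\\ m-3i\,\ge\,\max(1,k_\chi)}}q^i\ +\sum_{0\le k\le m/3}u_k\,A(m-3k). \tag{6}$$

Sort the elements $x+y\pi^k\theta$ with $y\in O$ according to $v(x)$. Those with $v(x)\ge k$ form $\pi^kR_0$, and they give the second sum.

Those with $v(x)=i<k$ form the coset $\pi^iR_{k-i}^\times$, on which the norm has valuation $2i$. This coset lies in $S_k$ if $k=m-2i$ and $i\in J$, and otherwise misses $S_k$. Here we use that, for $k=m-2i$, the inequality $i\ge-\varepsilon-2k$ reads $3i\le\nu$. Note that $k-i=m-3i$. The coset contributes $u_k/u_{k-i}$ if $k-i\ge k_\chi$, and $0$ otherwise.

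It remains to check, for $i\in J$ and $k=m-2i>i$, that $k\ge0$ and $u_k/u_{k-i}=q^i$. This is clear for $i\ge0$. If $i\in J$ is negative, then $t>0$, so $q$ is odd and $\varepsilon\le1$. Since $\varepsilon+2k\ge-i\ge1$, either $k\ge1$, or $k=0$ and $\kappa=0$. In both cases $u_k=q^k(1-\kappa/q)$, as needed.

This proves (6). It also shows that $m-3i\ge1$ for every negative $i\in J$.

### 5.2. Irreducible forms

**Lemma 6.** *Let $f$ be an irreducible cubic form over $F$ with field $L$, and put $n=v(\alpha^2\operatorname{disc}f)$. Then $\ell_v(f;\alpha,\tau)=\sum q^j$, summed over the integers $0\le j\le n/3-t$ for which $L$ has an order with discriminant of valuation $n-6j$.*

*Proof.* Dividing both $f$ and $\wedge$ by $\alpha$, we may assume $\alpha=1$.

Conjugate elements over $F$ have equal valuations. So over $\bar F$ we can write $f=l_1l_2l_3$, with linear forms satisfying $v(l_i(\xi))=v(f(\xi))/3$ for all $F$-rational $\xi$. Hence
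$$M=\{\xi:f(\xi)\in O\}$$
is the unit ball of a norm, and so is a lattice. The factorization also shows that $f$ has integral coefficients in a basis of $\Lambda$ if and only if $\Lambda\subset M$. Let $\pi^{-r}O$ be the area of $M$.

By (DF), $L$ has an order with discriminant of valuation $n-6j$ exactly when there is a $1$-good lattice $\Lambda$ of area $\pi^{-3j}O$. A lattice of that area is $1$-good exactly when $\pi^j\Lambda\subset M$. Since $\pi^j\Lambda$ has area $\pi^{-j}O$, one exists if and only if $j\le r$.

A lattice of rank two has $\sum_{0\le j\le s}q^j$ sublattices of index $q^s$. We may assume $r\geq0$, since otherwise both sides of the lemma vanish. So it suffices to show that the $\tau$-good lattices of area $O$ are the sublattices of index $q^s$ in one fixed lattice, where
$$s=\min\big(r,\lfloor n/3\rfloor-t\big).$$
For $s<0$ this means that there are none.

Choose a basis of $M$, and let $(a,b,c,d)$ be the coefficients of $f$ in it. Their discriminant has valuation $n-6r$. By (1), the lattices we are counting are the $\Lambda\subset M=O^2$ of index $q^r$ such that
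$$\pi^r(bx-cy)\in\tau O\quad\text{for all }(x,y)\in\Lambda. \tag{7}$$

If $\tau$ divides $b$ and $c$, then (7) is vacuous. Also $\tau^3$ divides the discriminant, so $n-6r\ge3t$ and $s=r$, as required.

Otherwise, after swapping $x$ and $y$ if necessary, $v(b)\le v(c)$ and $v(b)<t\le v(3)$. In particular $q$ is odd. The substitution $x\mapsto x+uy$ with $u\in O$ preserves $v(b)$ and replaces $c$ by $c+2bu+3au^2$. By Hensel's lemma, applied after dividing by $b$, we may make $c=0$.

The discriminant is now $-d(4b^3+27a^2d)$, of valuation $3v(b)+v(d)$. Since $(0,\pi^{-1})\notin M$, we have $v(d)\le2$. Thus $\lfloor n/3\rfloor=2r+v(b)$. Condition (7) says that
$$\Lambda\subset\pi^{\max(0,\,t-r-v(b))}O\oplus O,$$
and the index of $\Lambda$ in this lattice is $q^{\min(r,\,2r+v(b)-t)}=q^s$. ∎

### 5.3. Proof of Proposition 5 for $\chi\ne1$

By (4), $L$ is a field. Apply Lemma 6 with $n=\nu+6t$ and $j=i+t$. Then $n-6j=\varepsilon+2(m-3i)$, so (4) gives
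$$q^{-t}\ell=\sum q^i\quad\text{over the }i\in J\text{ such that }O_L\text{ contains an order of index }q^{\,m-3i-k_\chi}. \tag{8}$$

Orders of index $q^j$ exist for all $j\ge0$, except for $j=1$ when $L$ is unramified. Indeed, if $O_L=O[\lambda]$, then $O[\pi\lambda]$ has index $q^3$, and passing from an order $C$ to $O+\pi C$ multiplies the index by $q^2$. An order of index $q$ amounts to a two-dimensional subalgebra of $O_L/\pi O_L$. The algebra $\mathbb F_q[X]/(X^3)$ has one, and $\mathbb F_{q^3}$ does not.

Suppose $k_\chi>0$. Then $L$ is ramified. Also $A=0$, because $\chi$ is nontrivial on $R_0^\times$. So (6) and (8) are the same sum.

Suppose $k_\chi=0$. If $E_v$ were a field, $E_v^\times/F^\times R_0^\times$ would have order at most 2, and $\chi$ would be trivial. So $E_v$ is split, $L$ is unramified, and $\nu=2m$. The sum (8) runs over $i\in J$ with $m-3i=0$ or $m-3i\ge2$. The first sum in (6) runs over $i\in J$ with $m-3i\geq1$.

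If $m<0$, the second sum in (6) is empty, and every $i\in J$ satisfies $m-3i\ge-3i/2>1$. So (6) equals (8).

If $m\ge0$, let $\zeta=\chi(\pi,1)$, a primitive cube root of unity. Then $A(j)=\sum_{r=0}^j\zeta^{2r-j}$ equals $1,-1,0$ for $j\equiv0,1,2\pmod 3$ respectively. Since $u_0+\dots+u_k=q^k$, the second sum in (6) is $A(m)q^{\lfloor m/3\rfloor}$, and $\lfloor m/3\rfloor\in J$. It therefore adds the term with $m-3i=0$, or cancels the term with $m-3i=1$, whenever such a term exists. Again (6) equals (8). ∎

### 5.4. Proof of Proposition 5 for $\chi=1$

In §5.1, separate the elements with $x\in O$, that is $\beta\in R_k$, from those with $v(x)<0$. This gives
$$\int\Psi=P+\sum_{i\in J,\ i<0}q^i, \tag{9}$$
where $P=\sum_ku_k\operatorname{vol}(S_k\cap R_k)$. Thus $P$ is the number of lattices $\beta R_k$ of area $\alpha\tau^{-3}O$ with $\beta\in R_k$.

Since $L=F\times E_v$, we may compute $\ell$ with the form $f(\xi)=(1\wedge\xi)N\xi$ on $E_v$. Indeed, in the basis $1,\sqrt D/2$ this form is $y(x^2-Dy^2/4)$, of discriminant $D$.

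For $\Lambda=\beta R_k$ and $\omega=\pi^k\theta$, we have
$$f_\Lambda(x,y)=N(x+y\omega)\cdot\frac{1\wedge\beta(x+y\omega)}{1\wedge\omega}.$$
The first factor is primitive. By Gauss's lemma, $f_\Lambda$ is integral exactly when the second factor is, that is, when $\beta\in R_k$. So $P$ is the number of $1$-good lattices of area $\alpha\tau^{-3}O$.

Now consider pairs $(i,\xi)\in\mathbb Z\times E_v$ with $\pi^i\wedge\xi=\alpha\tau^{-3}$. Intersecting a lattice with the line $F$ gives the following parametrizations.

- The lattices of area $\alpha\tau^{-3}O$ are the $\langle\pi^i,\xi\rangle$, with $\xi$ taken modulo $\pi^iO$. For these, $f_\Lambda=(0,\ \pi^i,\ \mathrm{Tr}\,\xi,\ \pi^{-i}N\xi)$.
- The lattices of area $\alpha O$ are the $\langle\tau^2\pi^i,\tau\xi\rangle$, with $\xi$ taken modulo $\tau\pi^iO$. For these, $f_\Lambda=(0,\ \tau^2\pi^i,\ \tau\mathrm{Tr}\,\xi,\ \pi^{-i}N\xi)$.

Both $P$ and $\ell$ therefore count solutions of
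$$\mathrm{Tr}\,\xi\in O,\qquad N\xi\in\pi^iO .$$
For $P$ we take $i\ge0$ and $\xi$ modulo $\pi^iO$. For $\ell$ we take $i\ge-t$ and $\xi$ modulo $\tau\pi^iO$. So the terms with $i\ge0$ contribute $q^tP$ to $\ell$.

If $-t\le i<0$, then 2 is a unit. We have $4N\xi=(\mathrm{Tr}\,\xi)^2-(\xi-\bar\xi)^2$, and $(\xi-\bar\xi)^2$ is a fixed element of valuation $\nu-2i$. So the $q^{t+i}$ classes with $\mathrm{Tr}\,\xi\in O$ are all solutions if $3i\le\nu$, and none is a solution otherwise. Therefore
$$\ell=q^tP+\sum_{i\in J,\ i<0}q^{t+i},$$
which is $q^t$ times (9). This completes the proofs of Proposition 5 and Theorem A. ∎

## 6. The quadratic reflection theorem

Let $K$ have class number one and $r_\infty$ infinite places. Let $2=\sigma\tau$ in $O_K$, and let $0\ne I\in O_K$. Let $Q_\tau$ be the weighted number of forms $ax^2+bxy+cy^2$ over $O_K$ with
$$\tau\mid b,\qquad a(b^2-4ac)=\tau^2I,$$
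up to the substitutions $(x,y)\mapsto(ux+sy,u^{-2}y)$ with $u\in O_K^\times$ and $s\in O_K$. Define $Q_\sigma$ likewise. Let $Q_\tau^+$ count only the forms with totally positive discriminant.

**Theorem B** (O'Dorney [O2, Theorems 1.2 and 4.4]).
$$Q_\sigma=\frac{2^{r_\infty}}{|N_{K/\mathbb Q}(\tau)|}\,Q_\tau^+ .$$

*Proof.* **Reduction to a local identity.** Over $K$, completing the square shows that the orbits are classified by the discriminant $\delta\in K^\times/K^{\times2}$ and have stabilizers of order 2. A rational substitution modulo integral ones is specified by $u$ modulo units and by the resulting $b$ modulo $2a$. Unique factorization and the Chinese remainder theorem give $Q_\tau=\frac12\sum_\delta\prod_v\ell_{\tau,v}(\delta)$, where
$$\ell_{\tau,v}(\delta)=\sum_{\substack{\Delta\in\delta F^{\times2}/O^{\times2}\\ a=\tau^2I/\Delta\,\in\, O}}\#\{b\in\tau O/2aO: b^2\equiv\Delta\bmod 4a\}.$$
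For $Q^+_\tau$, restrict to totally positive $\delta$.

Put $t=v(\tau)$, $n=v(I)$ and $n'=n+2t$. For $\beta\in F^\times$ with $j=v(\beta)\in[0,n]$, put
$$\Psi(\beta)=\#\{b\in O/\pi^{t+n-j}O: b^2\equiv\beta\bmod\pi^{n'-j}\},$$
and put $\Psi=0$ elsewhere. Dividing $b$ by $\sigma$ shows that $\ell_{\sigma,v}(\delta)=\int_{F^\times}\Psi(\delta\mu^2)\,d\mu$.

Lemma 3 holds, with the same proof, for $K$ in place of $E$ and $\phi(\mu)=\mu^2$. The unit index is $2^{r_\infty}$. By (CFT), the characters that occur are those of the algebras $K[\sqrt\delta]$ with $\delta$ totally positive. So it suffices to prove, for the local character $\chi$ of $F[\sqrt\delta]$, that
$$\ell_{\tau,v}(\delta)=\sum_{j=0}^nB_j,\qquad\text{where } B_j=q^t\int_{v(\beta)=j}\Psi\chi .$$
Use the notation $\theta,\varepsilon,\kappa$ of §2 for $F[\sqrt\delta]$. Then $\chi$ has conductor $\pi^\varepsilon$, and $\chi(\pi)=\kappa$ if $\varepsilon=0$.

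**The integrals.** If $2j\ge n'$, the congruence reads $b^2\equiv0$, so $\Psi=q^{\lfloor(n-j)/2\rfloor}$.

If $2j<n'$, it forces $v(b)=j/2$. For even $j$ there are $(1-1/q)q^{t+n-3j/2}$ such $b$. Each solves the congruence for $\beta\in b^2(1+\pi^{n'-2j}O)$, a set of volume $q^{2j-n'}/(1-1/q)$. Hence, for $0\le j\le n$,
$$B_j=\begin{cases}\kappa^jq^{\lfloor(n'-j)/2\rfloor}&\text{if }2j\ge n'\text{ and }\varepsilon=0,\\ q^{j/2}&\text{if }j\text{ is even and }n'-2j\ge\max(1,\varepsilon),\\ 0&\text{otherwise.}\end{cases}$$

**The count.** For any solution counted by $\ell_{\tau,v}(\delta)$, the element $(b+\sqrt\Delta)/2$ is integral. So we may take $\Delta=\pi^{2k}(\theta-\bar\theta)^2$ with $k\ge0$, and write this element as $x+\pi^k\theta$ with $x\in O$. Put $i=v(a)=n'-\varepsilon-2k$.

Since $\Delta\equiv b^2\bmod4$, the condition $\tau\mid b$ is equivalent to $\tau^2\mid\Delta$, that is, to $i\le n$. Thus $\ell_{\tau,v}(\delta)$ is the sum, over $k\geq 0$ with $0\le i\le n$, of
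$$C_i=\#\{x\in O/\pi^iO:\ \pi^i\mid N(x+\pi^k\theta)\}.$$

Suppose $\varepsilon=0$. Then $i$ runs over the integers in $[0,n]$ with the parity of $n$. If $i\le2k$, the condition is $2v(x)\ge i$, so $C_i=q^{\lfloor i/2\rfloor}$. If $i>2k$, then $\pi^k\mid x$, and Hensel's lemma gives $C_i=(1+\kappa)q^k$. In both cases the formula above, with $n'=i+2k$ and $B_{-1}=0$, gives $C_i=B_i+B_{i-1}$. Summing over $i$ proves the identity.

Suppose $\varepsilon>0$. Take $\theta$ to be a uniformizer, so that $v(N(x+\pi^k\theta))=\min(2v(x),2k+1)$. With $r=\lfloor i/2\rfloor$, we get $C_i=q^r$ if $r\le k$, and $C_i=0$ otherwise. The condition $r\le k$ is equivalent to $n'-4r\ge\varepsilon$, so $C_i=B_{2r}$.

Every nonzero $B_{2r}$ arises exactly once in this way, unless it corresponds to $i=n+1$. But then $v(\Delta)=2t-1$ would be odd and less than $v(4)$. This is impossible, since $\Delta$ is a square modulo 4. ∎

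For $K=\mathbb Q$, the only class field theory in this proof is the identification of primitive real Dirichlet characters with Kronecker symbols, which is quadratic reciprocity. This answers the question in [O2, §4.1] of whether the theorem over $\mathbb Z$ can be proved with nothing deeper than quadratic reciprocity.

## References

[CF] J. W. S. Cassels and A. Fröhlich (eds.), *Algebraic Number Theory*, Academic Press, 1967.

[D] J. Dioses, *Generalizing the theorem of Nakagawa on binary cubic forms to number fields*, Ph.D. thesis, Oklahoma State University, 2012.

[DW] B. Datskovsky and D. J. Wright, The adelic zeta function associated to the space of binary cubic forms II: Local theory, *J. reine angew. Math.* 367 (1986), 27–75.

[G] X. Gao, On the Ohno–Nakagawa theorem, arXiv:1608.00803.

[GL] B. H. Gross and M. W. Lucianovic, On cubic rings and quaternion rings, *J. Number Theory* 129 (2009), 1468–1478.

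[H] H. Hasse, Arithmetische Theorie der kubischen Zahlkörper auf klassenkörpertheoretischer Grundlage, *Math. Z.* 31 (1930), 565–582.

[N] J. Nakagawa, On the relations among the class numbers of binary cubic forms, *Invent. Math.* 134 (1998), 101–138.

[O1] E. M. O'Dorney, A remarkable identity in class numbers of cubic rings, arXiv:1608.00166.

[O2] E. M. O'Dorney, Composed varieties and reflection theorems of Ohno–Nakagawa type, arXiv:2111.09784.

[Oh] Y. Ohno, A conjecture on coincidence among the zeta functions associated with the space of binary cubic forms, *Amer. J. Math.* 119 (1997), 1083–1094.

[S] J.-P. Serre, *Local Fields*, Graduate Texts in Mathematics 67, Springer, 1979.
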